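\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Optimal bounds for additive energies in discrete cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t_n$ be the least exponent such that $E(A)\leq |A|^{t_n}$ for all $d$ and all $A\subset\{0,1,\dots,n-1\}^d$, where $E(A)$ is the additive energy. We prove that
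$$ t_n<3-\log_n\frac{3\sqrt3}{4} $$
for every $n\geq2$. The constant $3\sqrt3/4$ is best possible. We also show that $t_n$ agrees with a Hausdorff--Young exponent on the real line up to $o(n^{-2})$, and that
$$ t_n=3-\min_{1\leq R\leq\log n}\frac{\log(3\sqrt3/4)+\PP(|Z|>R)}{\log\big(\sqrt{\pi e/2}\;n/R\big)}+(\log n)^{-5/2+o(1)}, $$
where $Z$ is a standard Gaussian. These results sharpen theorems of Shao and of Shao and Sun.
\end{abstract}

\maketitle

\section{Introduction}

The additive energy $E(A)$ of a finite set $A$ in an abelian group counts the solutions of $a_1+a_2=a_3+a_4$ in $A$. It never exceeds $|A|^3$, and inside a discrete cube the exponent $3$ can be lowered by an amount independent of the dimension. For $n\geq2$, let $t_n$ be the least real number such that $E(A)\leq|A|^{t_n}$ whenever $d\geq1$ and $A\subset\{0,1,\dots,n-1\}^d$. The full cube shows that
\begin{equation}\label{trivial}
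3-\log_n\tfrac32\leq t_n\leq3.
\end{equation}

Kane and Tao \cite{KaneTao} proved that $t_2=\log_26$. De Dios Pont, Greenfeld, Ivanisvili and Madrid \cite{DGIM} reduced the general problem to one dimension and found that the full cube is not extremal for $n=3$. The main theorem of Shao \cite{Shao} states that
\begin{equation}\label{shao}
3-(1+o(1))\log_n\frac{3\sqrt3}{4}\leq t_n\leq3-\log_n(1+c),
\end{equation}
where the upper bound holds for all $n\geq2$ with a small unspecified constant $c>0$. Beker, Crmari\'c and Kova\v c \cite{BCK} extended this to Gowers norms, and Long \cite{Long} gave explicit sets attaining the lower bound. Recently Shao and Sun \cite{ShaoSun} used a compactness argument to prove Shao's conjecture that
\begin{equation}\label{shaosun}
t_n=3-(1+o(1))\log_n\frac{3\sqrt3}{4},
\end{equation}
together with its analogue for higher energies. This gives no rate of convergence and no bound for any particular $n$.

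Our first result is the upper bound in \eqref{shao} with the optimal constant, over the whole range of $n$.

\begin{theorem}\label{thm1}
For every integer $n\geq2$ we have
$$ t_n<3-\log_n\frac{3\sqrt3}{4}. $$
\end{theorem}

By the lower bound in \eqref{shao}, the constant $3\sqrt3/4$ cannot be increased. Theorem \ref{thm1} also gives a new proof of \eqref{shaosun}.

Next we show that $t_n$ is determined by a problem on the real line, up to an error which saves a power of $n$. Let $\tau_n$ be the infimum of all $t\in[2,3]$ such that $\|\wh F\|_{L^4(\R)}\leq\|F\|_{L^{4/t}(\R)}$ for every bounded measurable $F\geq0$ supported on $[0,n]$.

\begin{theorem}\label{thm2}
We have $\tau_n\leq t_n$ for every $n\geq2$, and for large $n$ we have
$$ t_n\leq\tau_n+\frac{(\log\log n)^{O(1)}}{n^2\log n}. $$
\end{theorem}

Finally we evaluate $t_n$ well beyond \eqref{shaosun}. Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Throughout the paper we write
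$$ \kappa=\log\frac{3\sqrt3}{4}=0.26162\ldots,\qquad m(R)=2(1-\Phi(R)),\qquad \ell(R)=\log\frac{n\sqrt{2\pi e}}{2R}, $$
and, for large $n$,
$$ L=\log\log n,\qquad \Delta_n=\min_{1\leq R\leq\log n}\frac{\kappa+m(R)}{\ell(R)}. $$

\begin{theorem}\label{thm3}
For large $n$ we have
$$ \frac{L^{-7/4}}{(\log n)^{5/2}}\ll t_n-(3-\Delta_n)\ll\frac{(\log L)^{3/2}}{(\log n)^{5/2}}. $$
\end{theorem}

Thus the exponent $5/2$ is exact. The theorem determines $\kappa/(3-t_n)$ to within $(\log n)^{-1/2+o(1)}$, and hence to all orders in $1/\log\log n$. The expansion begins
\begin{equation}\label{expansion}
\frac{\kappa}{3-t_n}=\log n-\frac12\log\frac{4L}{\pi e}-\frac1{4L}\log\frac{4e^2L}{\pi\kappa^2}+O\left(\frac{(\log L)^2}{L^2}\right).
\end{equation}

Section \ref{sec:outline} lists the results that we quote and explains the method. The lower bounds in Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec:lower}, and Theorem \ref{thm1} in Section \ref{sec:upper}. The proofs of Theorems \ref{thm2} and \ref{thm3} are completed in Sections \ref{sec:thm2} and \ref{sec:thm3}.

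\section{Proof outline}\label{sec:outline}

We use $f$ for finitely supported functions on $\Z$ and $F$ for functions on $\R$. Their Fourier transforms are $\wh f(\theta)=\sum_kf(k)e^{-2\pi ik\theta}$ on $\R/\Z$ and $\wh F(\xi)=\int F(x)e^{-2\pi ix\xi}\dd x$ on $\R$. In both settings we put $\wt f(x)=f(-x)$ and
$$ E(f)=\|\wh f\|_4^4=\|f*f\|_2^2. $$
Since $E(f)\leq E(|f|)$, it is enough to consider non-negative functions. Implied constants are absolute. We abbreviate $\delta=3-t_n$, so that $n^\delta\leq3/2$ by \eqref{trivial}.

We rely on three known results. The first is \cite[Proposition 21]{DGIM}, in the form given in \cite[Proposition 2.1]{Shao}.

\begin{proposition}\label{prop:tool}
The number $q_n=4/t_n$ is the largest $q$ such that $E(f)\leq\|f\|_q^4$ for all $f\geq0$ supported on $\{1,\dots,n\}$.
\end{proposition}

The second is Gabriel's rearrangement inequality \cite[Theorem 4]{Gabriel}, which is applied to this problem in \cite{ShaoSun}.

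\begin{proposition}\label{prop:gabriel}
If $f\geq0$ is finitely supported, and $f^*$ takes the values of $f$ in non-increasing order at $0,1,-1,2,-2,\dots$, then $E(f)\leq E(f^*)$.
\end{proposition}

The third concerns the Babenko--Beckner inequality \cite{Babenko,Beckner}
\begin{equation}\label{BB}
E(F)\leq e^{-\kappa}\|F\|_{4/3}^4,
\end{equation}
which is an equality for the Gaussians $\Gamma(x)=ce^{-ax^2+bx}$ with $a>0$ and $b,c\in\C$. In Section \ref{sec:thm3} we need the following stable form, due to Christ \cite[Theorem 1.1]{Christ}.

\begin{proposition}\label{prop:christ}
There is $c>0$ such that every $F$ with $\|F\|_{4/3}=1$ satisfies
$\|\wh F\|_4\leq e^{-\kappa/4}-c\inf_\Gamma\|F-\Gamma\|_{4/3}^2$, the infimum being over all Gaussians.
\end{proposition}

\subsection{Lower bound for $t_n$}

Like Shao \cite{Shao}, we test with a truncated Gaussian. We avoid any discretization error by transferring the inequality of Proposition \ref{prop:tool} to $\R$. If a normal density is cut off at $R$ standard deviations and fitted into $[0,n]$, then its entropy is about $\ell(R)$, while its $3/4$-th power loses a proportion of about $m(R)$ in \eqref{BB}. Balancing these two effects produces $\Delta_n$.

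\subsection{Upper bound for $t_n$}

If \eqref{BB} held on $\Z$, then H\"older's inequality would give $t_n\leq3-\kappa/\log n$. It fails on $\Z$, as a point mass shows, so we prove a substitute. We represent $1,\dots,n$ by disjoint intervals $I_1,\dots,I_n$, ordered from left to right in the Gaussian line. Each additive quadruple becomes a box in $\R^4$, and a line in the direction $(1,1,-1,-1)$ meets at most one of these boxes. Averaging over such lines bounds the energy. This combines the idea of Lubell's proof of Sperner's theorem \cite{Lubell} (see also \cite{EMPR} on projections of antichains) with the monotone transport to a Gaussian in Barthe's proof of Young's inequality \cite{Barthe}.

The outcome, Proposition \ref{prop:discreteBB}, has the same constant as \eqref{BB}, with a cubic loss at the interior points and a linear gain at the two endpoints. The gain outweighs the loss when $f$ is nearly constant. Otherwise the slack in H\"older's inequality makes up the difference.

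For Theorem \ref{thm2} we show that an extremizer is nearly as flat as its support allows, and then pass to a step function as in \cite{ShaoSun}. For Theorem \ref{thm3} we need the loss in \eqref{BB} caused by compact support, with its exact leading constant. We obtain it by extending the function beyond its support before applying Proposition \ref{prop:christ}.

\subsection{Questions and speculations}

We do not obtain a closed formula for $t_n$, and the numerical value $t_3=2.72071\ldots$ reported in \cite{BCK} does not suggest that there is one. The argument with boxes makes sense for longer sums, but our estimates are specific to four variables. In view of \cite{ShaoSun}, the following is natural.

\begin{question}
Let $k\geq3$ and $C_k=(2k-1)^{k-1/2}/(2k)^{k-1}$. Is it true for all $n\geq2$ and $A\subset\{0,\dots,n-1\}^d$ that $a_1+\dots+a_k=a_{k+1}+\dots+a_{2k}$ has at most $|A|^{2k-1-\log_nC_k}$ solutions in $A$?
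\end{question}

\section{Lower bound for $t_n$}\label{sec:lower}

We begin with a standard slicing argument.

\begin{lemma}\label{lem:transfer}
If $F\geq0$ is bounded and supported on an interval of length $\lambda$, then
$(n/\lambda)^{\delta}E(F)\leq\|F\|_{q_n}^4$. In particular $\tau_n\leq t_n$.
\end{lemma}

\begin{proof}
By translation and dilation we may assume that $\lambda=n$ and that $F$ is supported on $[1,n+1)$. Put $q=q_n\in[4/3,2]$ and $f_u(k)=F(k+u)$ for $0\leq u<1$. For fixed $\theta\in[0,1)$, the numbers $\wh F(\theta+j)$, $j\in\Z$, are the Fourier coefficients of $u\mapsto\wh{f_u}(\theta)e^{-2\pi iu\theta}$. The Hausdorff--Young and H\"older inequalities on $[0,1)$ give
$$ \sum_j|\wh F(\theta+j)|^4\leq\Big(\int_0^1|\wh{f_u}(\theta)|^q\dd u\Big)^{4/q}. $$
Integrating in $\theta$, and using Minkowski's inequality and Proposition \ref{prop:tool}, we get
\[ \|\wh F\|_4^q\leq\int_0^1\|\wh{f_u}\|_4^q\dd u\leq\int_0^1\|f_u\|_q^q\dd u=\|F\|_q^q. \qedhere \]
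\end{proof}

In the rest of this section $n$ is large, and $R_n$ attains the minimum defining $\Delta_n$.

\begin{lemma}\label{lem:Delta}
We have $\Delta_n\log n=\kappa+O(\log L/\log n)$ and $2R_n\phi(R_n)=\Delta_n$. In particular $R_n^2\sim2L$ and $m(R_n)\leq\Delta_n$.
\end{lemma}

\begin{proof}
The quantity $(\kappa+m(R))\log n/\ell(R)-\kappa$ is at least $-O(1/\log n)$ on $[1,\log n]$. It is $O(\log L/\log n)$ at $R=2\sqrt L$, whereas it is $\gg1$ at $R=1$ and $\gg L/\log n$ at $R=\log n$. This proves the first claim and shows that $R_n$ is an interior point. The vanishing of the derivative there is the second claim. The rest follows, using $m(R)\leq2\phi(R)/R$.
\end{proof}

The lemma gives
$$ \frac{\kappa}{\Delta_n}=\ell(R_n)-\frac{m(R_n)}{2R_n\phi(R_n)},\qquad R_n^2=\log\frac{2R_n^2}{\pi\Delta_n^2}=2L+\log\frac{4L}{\pi\kappa^2}+O\Big(\frac{\log L}{L}\Big). $$
Since $m(R)/(2R\phi(R))=R^{-2}+O(R^{-4})$, the expansion \eqref{expansion} follows from Theorem \ref{thm3}.

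\begin{proposition}\label{prop:lower}
We have $\Delta_n-\delta\gg L^{-7/4}(\log n)^{-5/2}$.
\end{proposition}

\begin{proof}
Let $R=R_n$ and $F=\phi^{3/4}1_{[-R,R]}$. Let $(X_1,\dots,X_4)$ be a random point of the hyperplane $x_1+x_2=x_3+x_4$ with density proportional to $\prod_j\phi(x_j)^{3/4}$. Its covariance matrix is $4/3$ times the orthogonal projection onto this hyperplane. So each $X_j$ is a standard Gaussian, and $X_1,X_3$ have correlation $1/3$. As $E(\phi^{3/4})=e^{-\kappa}$, we have
$$ e^\kappa E(F)=\PP\big(\max_j|X_j|\leq R\big)\geq1-4m(R)+m_2,\qquad m_2=\PP(X_1>R,\ X_3>R). $$
Integrating the density of $(X_1,X_3)$ over $[R,R+1/R]^2$ gives
$$ m_2\gg R^{-2}e^{-3R^2/4}\gg\Delta_n^{3/2}R^{-7/2}\gg L^{-7/4}(\log n)^{-3/2}. $$
With $\beta=\delta/t_n\ll1/\log n$ we have
$$ \|F\|_{q_n}^{q_n}=\int_{-R}^R\phi^{1+\beta}=(2\pi)^{-\beta/2}(1+\beta)^{-1/2}\big(1-m(R\sqrt{1+\beta})\big). $$
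Here $m(R\sqrt{1+\beta})=m(R)+O(\beta R\phi(R))$, so Lemma \ref{lem:Delta} yields
$$ \log\|F\|_{q_n}^4=-\frac\delta2\log(2\pi e)-3m(R)+O((\log n)^{-2}). $$
Taking logarithms in Lemma \ref{lem:transfer} with $\lambda=2R$, we obtain
$$ \delta\,\ell(R)\leq\kappa+m(R)-m_2+O((\log n)^{-2}). $$
Now divide by $\ell(R)\sim\log n$.
\end{proof}

\section{Upper bound for $t_n$}\label{sec:upper}

This section contains the proof of Theorem \ref{thm1}. Let $\gamma$ and $\mu$ be the centered Gaussian probability measures on $\R$ with variances $1$ and $3/4$, respectively. Let $g(y)=e^{-y^2/2}$, with $g(\pm\infty)=0$. For an interval $I=(a,b)$, possibly unbounded, let $Y_I$ have the law $\gamma$ conditioned on $I$, and define
$$ Q(I)=\frac23\,\EE g(Y_I)+\frac{g(a)+g(b)}6,\qquad v(I)=\frac2{\sqrt3}\,\gamma(I)\,Q(I)^{1/3}. $$
We set $v(\emptyset)=0$. One should think of $v(I)$ as an approximation to
\begin{equation}\label{mu}
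\mu(I)=\frac2{\sqrt3}\,\gamma(I)\,\EE\big[g(Y_I)^{1/3}\big].
\end{equation}

\subsection{An antichain of boxes}

\begin{lemma}\label{lem:moment}
Let $Y_1,\dots,Y_4$ be independent with log-concave densities, and let $Y_j'$ be an independent copy of $Y_j$. Then
$$ \EE|Y_1+Y_2-Y_3-Y_4|\geq\frac13\sum_{j=1}^4\EE|Y_j-Y_j'|. $$
\end{lemma}

\begin{proof}
Let $\chi_j$ be the characteristic function of $Y_j$, and let $D_j,D_j'$ be independent copies of $Y_j-Y_j'$. From $|x|=\frac2\pi\int_0^\infty(1-\cos sx)s^{-2}\dd s$ and $|\chi_1\chi_2\chi_3\chi_4|\leq\frac14\sum_j|\chi_j|^4$ we get
$$ \EE|Y_1+Y_2-Y_3-Y_4|\geq\frac14\sum_j\EE|D_j+D_j'|. $$
The density of $D_j$ is even and log-concave, so it is a mixture of uniform densities on symmetric intervals. If $U,U'$ are independent and uniform on $[-1,1]$, and $\alpha\geq\beta>0$, then
$$ \EE|\alpha U+\beta U'|=\frac\alpha2+\frac{\beta^2}{6\alpha}\geq\frac{\alpha+\beta}3=\frac23\big(\EE|\alpha U|+\EE|\beta U'|\big). $$
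Averaging over the mixture gives $\EE|D_j+D_j'|\geq\frac43\EE|D_j|$.
\end{proof}

\begin{proposition}\label{prop:boxes}
Let $I_1,\dots,I_n$ be disjoint open intervals, possibly empty, ordered from left to right. If $f\geq0$ is supported on $\{1,\dots,n\}$ and $f(k)^4\leq e^\kappa v(I_k)^3$ for each $k$, then $E(f)\leq1$.
\end{proposition}

\begin{proof}
Let $\mathbf e=\frac12(1,1,-1,-1)$ and $\rho(y)=\prod_{j=1}^4\phi(y_j)$. For a box $B\subset\R^4$ put
$$ V(B)=\int_{\mathbf e^\perp}\sup_{s\in\R}\,(\rho1_B)(y+s\mathbf e)\dd y. $$
Consider the boxes $B_{\mathbf k}=\prod_jI_{k_j}$ with $k_1+k_2=k_3+k_4$. If $y\in B_{\mathbf k}$ and $y+s\mathbf e\in B_{\mathbf k'}$ with $s>0$, then $k_1'\geq k_1$, $k_2'\geq k_2$, $k_3'\leq k_3$ and $k_4'\leq k_4$, which forces $\mathbf k=\mathbf k'$. Thus each line parallel to $\mathbf e$ meets at most one of these boxes, and
\begin{equation}\label{LYM}
\sum_{k_1+k_2=k_3+k_4}V(B_{\mathbf k})\leq V(\R^4)=\int_{\mathbf e^\perp}\rho=\phi(0).
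\end{equation}

Now let $B=\prod_jJ_j$ be non-empty, where $J_j=(a_j,b_j)$. Put $\gamma_j=\gamma(J_j)$, and take $Y_j=Y_{J_j}$ to be independent. On each line parallel to $\mathbf e$, the function $\rho1_B$ is unimodal and vanishes at infinity, so its supremum is half its total variation. We integrate over the lines. The variation inside $B$ contributes $\int_B|\mathbf e\cdot y|\rho(y)\dd y$, and the jumps contribute $\frac12\int_{\partial B}\rho$. Hence
$$ V(B)=\frac{\gamma_1\gamma_2\gamma_3\gamma_4}{4}\Big(\EE|Y_1+Y_2-Y_3-Y_4|+\sum_j\frac{\phi(a_j)+\phi(b_j)}{\gamma_j}\Big). $$
Integration by parts gives
$$ \gamma_j\EE|Y_j-Y_j'|=\frac2{\gamma_j}\int_{a_j}^{b_j}y\phi(y)\big(2\Phi(y)-\Phi(a_j)-\Phi(b_j)\big)\dd y=4\EE\phi(Y_j)-2\phi(a_j)-2\phi(b_j). $$
By Lemma \ref{lem:moment} and the AM--GM inequality,
$$ \frac{V(B)}{\phi(0)}\geq\frac{\gamma_1\gamma_2\gamma_3\gamma_4}{4}\sum_j\frac{2Q(J_j)}{\gamma_j}\geq\prod_j\big(2\gamma_j^3Q(J_j)\big)^{1/4}=\prod_j\big(e^\kappa v(J_j)^3\big)^{1/4}. $$
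So $V(B_{\mathbf k})\geq\phi(0)\prod_jf(k_j)$, and \eqref{LYM} finishes the proof.
\end{proof}

\subsection{A discrete Babenko--Beckner inequality}

To use Proposition \ref{prop:boxes} we must know how much $\mu$-measure is needed to achieve a given value of $v(I)$.

\begin{lemma}\label{lem:bounded}
If $I$ is a bounded interval with $\mu(I)\leq1/2$, then $\mu(I)\leq v(I)+v(I)^3/12$.
\end{lemma}

\begin{proof}
We may assume that $I$ is non-empty. We have $\gamma(I)\leq1/2$: this is clear if $0\notin I$, and otherwise $\gamma(I)\leq\mu(I)$. Write $\Phi(I)=(\Phi(y)-h,\Phi(y)+h)$, where $y\geq0$ after a reflection, and put $z=h/\phi(y)$. We have $h\leq\min(1/4,1-\Phi(y))$, and both $\phi$ and $(1-\Phi)/\phi$ decrease on $[0,\infty)$. So with $y_0=\Phi^{-1}(3/4)=0.6744\ldots$ we get
$$ z^2\leq(4\phi(y_0))^{-2}<0.62. $$

Let $X(r)=g\big(\Phi^{-1}(\Phi(y)+rh)\big)/g(y)$. Since $I$ is bounded, $X$ is positive and real analytic on a neighborhood of $[-1,1]$. Repeated differentiation gives $X''=-z^2/X$ and the Taylor series
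$$ 1-X(r)=\sum_{k\geq1}P_k(y)\frac{(zr)^k}{k!},\qquad 3-3X(r)^{1/3}=\sum_{k\geq1}T_k(y)\frac{(zr)^k}{k!}, $$
where $P_1=T_1=y$, $P_{k+1}=P_k'+(k-1)yP_k$ and $T_{k+1}=T_k'+(k-\frac13)yT_k$. All coefficients are non-negative, so by Pringsheim's theorem both expansions have radius of convergence greater than $1$. We compute
\begin{align*}
P_2&=1, & P_3&=y, & P_4&=1+2y^2,\\
T_2&=1+\tfrac23y^2, & T_3&=3y+\tfrac{10}9y^3, & T_4&=3+\tfrac{34}3y^2+\tfrac{80}{27}y^4.
\end{align*}
We claim that
\begin{equation}\label{coeff}
T_k(y)\geq3P_k(y)\quad(k\geq3),\qquad P_k(y)z^k\leq(k-2)!\,z^2\quad(k\geq2).
\end{equation}
The first bound holds because, by induction, $T_k-3P_k$ has non-negative coefficients for $k\geq3$. For the second, write $1-X=\sum_{i\geq1}a_ir^i$ and $1/X=\sum_{j\geq0}b_jr^j$. Then $a_i\geq0$, $\sum a_i\leq1$, $b_0=1$ and $b_j=\sum_{i=1}^ja_ib_{j-i}$ for $j\geq1$, so $b_j\leq1$ for all $j$. Now compare coefficients in $X''=-z^2/X$.

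Averaging the two series over $[-1,1]$, and the first also over $r=\pm1$, we find
$$ v(I)=v_0(1-s)^{1/3},\qquad\mu(I)=v_0\Big(1-\frac{s'}3\Big),\qquad v_0^2=\frac8{3\pi}z^2e^{-4y^2/3}, $$
where
$$ s=\sum_k\frac{(k+3)P_k(y)z^k}{3(k+1)!},\qquad s'=\sum_k\frac{T_k(y)z^k}{(k+1)!}. $$
Here and below $k$ runs over even integers $k\geq2$. With $N(s)=3-s-3(1-s)^{1/3}$, the assertion of the lemma becomes
\begin{equation}\label{goal}
s-s'+N(s)\leq\frac2{3\pi}z^2(1-s)e^{-4y^2/3}.
\end{equation}

We use \eqref{coeff} and the sums $\sum_k(k^2-1)^{-1}=\frac12$ and $\sum_k(k^3-k)^{-1}=\log2-\frac12$. They give
$$ s\leq(\log2-\tfrac13)z^2\leq0.36z^2\leq0.2232. $$
The function $N(s)/s^2$ has positive Taylor coefficients and is less than $0.383$ at $s=0.2232$. Hence $N(s)\leq z^4/20$. Treating $k=2$ and $k=4$ separately, we also get
$$ s-s'\leq\frac{z^2}9(1-y^2)-\frac{z^4}{180}(1+10y^2)+z^2\sum_{k\geq6}\frac{k-6}{3(k^3-k)}. $$
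The last sum equals $\frac75-2\log2<\frac1{72}$. So \eqref{goal} will follow from
$$ \Big[\frac18-\frac{y^2}9+z^2\Big(\frac2{45}-\frac{y^2}{18}\Big)\Big]e^{4y^2/3}\leq\frac2{3\pi}(1-0.36z^2). $$
Both sides are affine in $z^2$, so it suffices to check $z^2=0$ and $z^2=0.62$. For $\alpha,\beta>0$ we have
$$ (\alpha-\beta y^2)e^{4y^2/3}\leq\frac{3\beta}4\exp\Big(\frac{4\alpha}{3\beta}-1\Big). $$
At $z^2=0$, this bounds the left side by $0.14$, while the right side exceeds $0.21$. At $z^2=0.62$ we may take $\alpha=0.1526$ and $\beta=0.1455$. The left side is then less than $0.163$, while the right side exceeds $0.164$.
\end{proof}

For half-lines there is a gain. Define $\eta(w)=0.011$ for $0\leq w\leq1/4$, and $\eta(w)=0.0053$ for $1/4<w\leq1/3$.

\begin{lemma}\label{lem:halfline}
For $0<w\leq1/3$ there is a half-line $I=(a,\infty)$ with $v(I)=w$ and $\mu(I)\leq(1-\eta(w))w$.
\end{lemma}

\begin{proof}
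Let $I=(a,\infty)$ with $a>0$. Let $W$ be exponential with mean $1$, and put $K(\sigma)=\EE(1+\sigma W)^{-1/2}$. A change of variables gives
$$ \int_a^\infty g(y)^s\dd y=\frac{g(a)^s}{sa}K\Big(\frac2{sa^2}\Big)\qquad(s>0). $$
Set $\sigma=a^{-2}$ and
$$ r=r(a)=\frac{K(\sigma)}{K(2\sigma)}=\sqrt2\,e^{a^2/2}\,\frac{1-\Phi(\sqrt2a)}{1-\Phi(a)}\geq1. $$
Taking $s=1,4/3,2$ above, we obtain
$$ Q(I)=\frac{2r+1}6g(a),\qquad\EE\big[g(Y_I)^{1/3}\big]=\frac34g(a)^{1/3}\frac{K(3\sigma/2)}{K(2\sigma)}. $$
The function $K^{-2}$ is concave, since the power mean of exponent $-1/2$ is concave. Hence $K(2\sigma)^2/K(3\sigma/2)^2\geq(1+r^{-2})/2$, and \eqref{mu} gives
$$ \frac{v(I)^3}{\mu(I)^3}\geq H(r):=\frac{32}{81}(2r+1)\Big(\frac{1+r^{-2}}2\Big)^{3/2}. $$
The derivative of $H$ has the sign of $2r^3-4r-3$, so $H$ decreases on $[1,\sqrt2]$. Also
$$ K(e^x)=\int_\R(1+e^{x+u})^{-1/2}e^{u-e^u}\dd u $$
is a convolution of log-concave functions, hence log-concave in $x$. Therefore $r$ is non-decreasing in $\sigma$, and so non-increasing in $a$.

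Numerically $r(0.37)=1.2789\ldots$ and $r(0.58)=1.2270\ldots$, while
$$ H(1.28)>1.0161>0.9947^{-3},\qquad H(1.23)>1.034>0.989^{-3}. $$
Thus $\mu(I)\leq0.9947\,v(I)$ for $a\geq0.37$, and $\mu(I)\leq0.989\,v(I)$ for $a\geq0.58$. At $a=0.37$ we have $v(I)\geq\mu(I)>1-\Phi(0.43)>1/3$, and at $a=0.58$ we have $v(I)\geq\mu(I)>1-\Phi(0.67)>1/4$. Since $v(I)\to0$ as $a\to\infty$, the intermediate value theorem provides the required $a$.
\end{proof}

\begin{proposition}\label{prop:discreteBB}
Let $n\geq3$, let $f\geq0$ be supported on $\{1,\dots,n\}$, and put $v_k=e^{-\kappa/3}f(k)^{4/3}$. Suppose that $v_k\leq0.48$ for all $k$, that $v_1,v_n\leq1/3$, and that
\begin{equation}\label{mass}
S:=\sum_{k=1}^nv_k+\frac1{12}\sum_{1<k<n}v_k^3-\eta(v_1)v_1-\eta(v_n)v_n<1.
\end{equation}
Then $E(f)<1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:halfline} and its reflection, choose a left half-line $I_1$ and a right half-line $I_n$ with $v(I_k)=v_k$ and $\mu(I_k)\leq(1-\eta(v_k))v_k$. (Take $I_k=\emptyset$ if $v_k=0$.) By \eqref{mass} they are disjoint, and between them there is room for disjoint bounded intervals $I_2,\dots,I_{n-1}$, in this order, with
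$$ v_k+v_k^3/12<\mu(I_k)\leq1/2. $$
Lemma \ref{lem:bounded} gives $v(I_k)>v_k$ for $1<k<n$. Since $E$ is strictly increasing in each value of a non-negative function, Proposition \ref{prop:boxes} gives $E(f)<1$.
\end{proof}

\subsection{Extremizers without a dominant atom}

We need some elementary inequalities. Special cases of \eqref{twopoint2} appear in \cite{KaneTao} and \cite{BCK}. Put $C=12/2^{4/3}=4.7622\ldots$.

\begin{lemma}\label{lem:elementary}
For $t\geq2$ and $a\geq b\geq0$ we have
\begin{gather}
a^t-b^t\leq(a-b)(a+b)^{t-1},\label{twopoint1}\\
a^t+b^t+(2^t-2)(ab)^{t/2}\leq(a+b)^t,\label{twopoint2}\\
4(a^2+ab+b^2)\leq C(a^{3/2}+b^{3/2})^{4/3}.\label{twopoint3}
\end{gather}
\end{lemma}

\begin{proof}
Assume $b>0$. The function $a^t-(1-a)^t$ is convex on $[1/2,1]$ and equals $2a-1$ at both endpoints, which gives \eqref{twopoint1} by homogeneity. By \eqref{twopoint1} with $a=e^s$ and $b=e^{-s}$, the function $(2\cosh s)^t-2\cosh ts$ has non-negative derivative for $s\geq0$. This gives \eqref{twopoint2}. Finally, with $w=1+\sqrt{a/b}+\sqrt{b/a}\geq3$,
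\[ \frac{(a^{3/2}+b^{3/2})^4}{(a^2+ab+b^2)^3}=1-\frac3{w^2}-\frac2{w^3}\geq\frac{16}{27}. \qedhere \]
\end{proof}

\begin{proposition}\label{prop:extremizer}
Suppose that $t_n>2.8$. Then there is a unimodal probability vector $(p_1,\dots,p_n)$ with $\max_kp_k\leq1/2$ and $p_1,p_n\leq1/(n-1)$, such that $f(k)=p_k^{t_n/4}$ satisfies $E(f)=1$.
\end{proposition}

\begin{proof}
Let $2.8\leq t<t_n$ and $q=4/t<3/2$. Let $f\geq0$ maximize $E(f)$ subject to $\|f\|_q=1$, among functions supported on $n$ consecutive integers. The maximum $\lambda$ exceeds $1$ by Proposition \ref{prop:tool}. By Proposition \ref{prop:gabriel} we may take $f=f^*$. Then $f$ is unimodal, and the two smallest of its $n$ values are at the ends. It suffices to show that $M=f(0)^q<1/2$, since we can then translate and let $t\to t_n$ along a subsequence.

Suppose that $M\geq M':=1-M$. Write $x=f(0)$, $f=x1_{\{0\}}+f_1$, and $a_k=f(k)$, $b_k=f(-k)$ for $k\geq1$. Sorting additive quadruples by their number of zeros gives
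$$ \lambda=x^4+x^2\Sigma+x\Sigma'+E(f_1),\qquad\Sigma=4\sum_kr_k,\qquad r_k=a_k^2+a_kb_k+b_k^2, $$
where $\Sigma'$ depends only on $f_1$. Since $E(f)/\|f\|_q^4$ is stationary in $x$, we also have $4x^4+2x^2\Sigma+x\Sigma'=4\lambda M$. Subtracting,
\begin{equation}\label{stationary}
4M-1<\lambda(4M-1)=3x^4+x^2\Sigma-E(f_1).
\end{equation}

By \eqref{twopoint3}, $\Sigma\leq C\|f_1\|_{3/2}^2\leq C\|f_1\|_q^2=CM'^{t/2}$. Counting only trivial quadruples,
$$ E(f_1)\geq\sum_k(a_k^4+4a_k^2b_k^2+b_k^4)+2\sum_{k\neq l}(a_k^2+b_k^2)(a_l^2+b_l^2)\geq\frac23\Big(\sum_kr_k\Big)^2=\frac{\Sigma^2}{24}. $$
Here we used $a_k^4+4a_k^2b_k^2+b_k^4=\frac23r_k^2+\frac13(a_k-b_k)^4$ and $a_k^2+b_k^2\geq\frac23r_k$. The expression $x^2\Sigma-\Sigma^2/24$ increases with $\Sigma$ up to $12x^2=12M^{t/2}$. So \eqref{stationary} implies
$$ 4M-1<3M^t+C(MM')^{t/2}-\frac{C^2}{24}M'^t\leq3M^t-M'^t+4.82(MM')^{t/2}, $$
because $M'^t\leq(MM')^{t/2}$ and $0<1-C^2/24<4.82-C$. On the other hand, \eqref{twopoint1} and \eqref{twopoint2} give
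$$ 4M-1=1+2(M-M')\geq3M^t-M'^t+(2^t-2)(MM')^{t/2}. $$
Since $2^t-2>4.9$, this is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Put $t^*=3-\kappa/\log n$. For $n=2$ we have $t_2=\log_26<2.59<t^*$. For $n=3$, let $t=\log_2(2+C)=2.757\ldots$ and $q=4/t<3/2$. If $f$ has values $a,x,b$ with $\|f\|_q=1$, and $M=x^q$, then Lemma \ref{lem:elementary} gives
$$ E(f)=x^4+4x^2(a^2+ab+b^2)+(a^4+4a^2b^2+b^4)\leq M^t+C(M(1-M))^{t/2}+(1-M)^t\leq1. $$
Hence $t_3\leq t<2.76<t^*$.

Now let $n\geq4$, so that $t^*>2.81$, and suppose that $t_n\geq t^*$. Take $p$ from Proposition \ref{prop:extremizer} and set $f(k)=p_k^{t^*/4}$, so that $E(f)\geq1$. We will contradict Proposition \ref{prop:discreteBB}. In its notation,
$$ v_k=p_k^{1-\theta}n^{-\theta},\qquad\theta=\frac{\kappa}{3\log n}. $$
Thus $v_k\leq\frac12(n/2)^{-\theta}\leq\frac12e^{-\kappa/6}<0.48$ and $v_1,v_n\leq1/3$. It remains to verify \eqref{mass}.

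Put $x_k=nv_k\in[0,n/2]$ and $\omega(x)=x\log x-x+1\geq0$. Summing the inequalities
$$ np_k=x_k^{1/(1-\theta)}\geq x_k+\frac\theta{1-\theta}\big(\omega(x_k)+x_k-1\big) $$
gives $n-\sum_kx_k\geq\theta\sum_k\omega(x_k)$. In particular $\sum_k(x_k-1)\leq0$, and therefore
\begin{equation}\label{split}
\begin{split}
n(1-S)\geq{}&\sum_{1<k<n}\Big(\theta\omega(x_k)+\frac{x_k-1}{4n^2}-\frac{x_k^3}{12n^2}\Big)\\
&+\sum_{k\in\{1,n\}}\Big(\theta\omega(x_k)+\frac{x_k-1}{4n^2}+\eta(v_k)x_k\Big).
\end{split}
\end{equation}
We show that each term of the first sum is at least $-1/(12n^2)$, and that each term of the second exceeds $(n-2)/(24n^2)$. This gives $S<1$.

The first claim says that $12n^2\theta\,\omega(x)\geq(x-1)^2(x+2)$ for $0\leq x\leq n/2$. Since
$$ \frac{\omega(x)}{(x-1)^2}=\int_0^1\frac{1-s}{1+s(x-1)}\dd s $$
is decreasing, we need only check $x=n/2$. As $4\kappa>1$, it is enough that
$$ 4\omega(x)\geq\Big(x-\frac3x+\frac2{x^2}\Big)\log(2x). $$
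For $x=2,\frac52,3$ the left side exceeds $1.5$, $3.1$, $5.1$ and the right side is less than $1.4$, $2.7$, $4$, respectively. For $x\geq\frac72$ we even have $4\omega(x)\geq x\log(2x)$, because $3\log x+4/x-4-\log2$ is increasing there and positive at $\frac72$.

For the second claim, if $x_k\geq1$ then the term is at least $0.0053>1/192\geq(n-2)/(24n^2)$. If $x_k=1-s<1$, then $\eta(v_k)=0.011$ and $\omega(x_k)\geq s^2/2$. Also $n\theta\geq4\kappa/(3\log4)>1/4$. With $j=\min(n,6)$, the term multiplied by $n$ is therefore at least
$$ \frac{s^2}8-\frac s{4j}+0.011j(1-s)\geq0.011j-2\Big(0.011j+\frac1{4j}\Big)^2. $$
For $j=4,5,6$ the right side exceeds $0.0213$, $0.0329$, $0.0428$, and hence exceeds $1/48$, $1/40$, $1/24$, respectively. In every case it exceeds $(n-2)/(24n)$. Theorem \ref{thm1} follows.

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

From now on $n$ is large, $p$ and $f$ are given by Proposition \ref{prop:extremizer}, and $M=\max_kp_k\in[1/n,1/2]$. Theorem \ref{thm1}, Lemma \ref{lem:Delta} and Proposition \ref{prop:lower} show that
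\begin{equation}\label{eps}
0<\eps:=\delta\log n-\kappa\ll\delta\log L.
\end{equation}

\begin{lemma}\label{lem:flat}
We have $M\leq L^{O(1)}/n$.
\end{lemma}

\begin{proof}
Let $p_{k_0}=M$. The function $f$ attains equality in Proposition \ref{prop:tool}. Varying $f(k_0)$ and applying Young's inequality, we get
$$ f(k_0)^{q_n-1}=f*f*\wt f(k_0)\leq\|f\|_{3/2}^3. $$
After taking square roots, this reads
$$ \sum_kp_k(p_k/M)^{(1-3\delta)/8}\geq M^{\delta/2}\geq n^{-\delta/2}>0.8. $$
Let $c_0=0.3^{10}$. As $(1-3\delta)/8\geq1/10$, the indices with $p_k\geq c_0M$ have total mass $s\geq1/2$. Applying H\"older's inequality to the other indices, we obtain
\begin{equation}\label{flat1}
\sum_kp_k(np_k)^{-\delta/3}\leq s(c_0nM)^{-\delta/3}+(1-s)^{1-\delta/3}\leq\frac{1+(nM)^{-\delta/3}}2+O(\delta).
\end{equation}

Now apply Proposition \ref{prop:discreteBB} to $f$. Here
$$ v_k=e^{-\kappa/3}p_k^{1-\delta/3}=e^{\eps/3}p_k(np_k)^{-\delta/3}. $$
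For large $n$ we have $v_k\leq\min(0.48,e^{\eps/3}M)$ and $v_1,v_n\leq1/3$. Since $E(f)=1$, condition \eqref{mass} fails, and so
$$ 1\leq e^{\eps}\Big(1+\frac{M^2}{12}\Big)\sum_kp_k(np_k)^{-\delta/3}. $$
Together with \eqref{eps} and \eqref{flat1}, this gives
\begin{equation}\label{flat2}
1-(nM)^{-\delta/3}\leq\frac{M^2}6+O(\delta\log L).
\end{equation}
Using first $M\leq1/2$, we find
$$ \frac\delta3\log(nM)\leq\log\frac{24}{23}+o(1)<0.043<\frac\kappa6<\frac\delta6\log n. $$
Thus $M\leq n^{-1/2}$. Inserting this into \eqref{flat2} gives $\log(nM)\ll\log L$.
\end{proof}

We now compare $f$ with the step function $F_0=\sum_kf(k)1_{[k-1,k)}$, as in \cite[Section 3]{ShaoSun}. Up to translation, $F_0*F_0$ is the piecewise linear interpolant of $f*f$. Writing $\nabla f(k)=f(k+1)-f(k)$, we therefore have
$$ E(F_0)=E(f)-\tfrac16\|f*\nabla f\|_2^2. $$
Unimodality gives $\|\nabla f\|_1=2M^{t_n/4}$, and $\|f\|_2^2\leq M^{t_n/2-1}$. Since $M^{-\delta}\leq n^\delta\leq3/2$, it follows that
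\begin{equation}\label{step}
E(F_0)\geq1-\tfrac23M^{2-\delta}\geq1-M^2,\qquad\|F_0\|_{q_n}=1.
\end{equation}
For $2\leq t\leq t_n$ we have
$$ \|F_0\|_{4/t}^4=\Big(\sum_kp_k^{t_n/t}\Big)^t\leq M^{t_n-t}. $$
Hence such a $t$ can be admissible in the definition of $\tau_n$ only if $M^{t_n-t}\geq1-M^2$. By Lemma \ref{lem:flat},
$$ t_n-\tau_n\ll\frac{M^2}{\log(1/M)}\leq\frac{L^{O(1)}}{n^2\log n}. $$
With Lemma \ref{lem:transfer}, this proves Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm3}}\label{sec:thm3}

The lower bound is Proposition \ref{prop:lower}. The upper bound rests on the next lemma, in which it matters that the integral and $D$ have the same coefficient.

\begin{lemma}\label{lem:tail}
Let $F\geq0$ be bounded and supported on a bounded interval $J$. Suppose that $\|F\|_{4/3}=1$ and $E(F)=e^{-\kappa-D}$, where $D$ is sufficiently small. Then there is a normal density $\psi$ such that
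$$ \int_{\R\setminus J}\psi+c\|F-\psi^{3/4}\|_{4/3}^2\leq D+O(D^{3/2}), $$
where $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
By duality, H\"older's inequality and \eqref{BB},
\begin{equation}\label{trilinear}
\|G_1*G_2*G_3\|_4\leq e^{-\kappa}\|G_1\|_{4/3}\|G_2\|_{4/3}\|G_3\|_{4/3}.
\end{equation}
Let $u=F*F*\wt F/E(F)$. Then $\|u\|_4\leq e^D$. Since $\int uF=1$, H\"older's inequality gives $\int_Ju^4\geq1$. Therefore
$$ \nu:=\int_{\R\setminus J}u^4\leq e^{4D}-1\ll D. $$

Extend $F$ to $F_1=F+u^31_{\R\setminus J}$. Then $\|F_1\|_{4/3}^4=(1+\nu)^3$. Expanding the energy and dropping the non-negative terms of degree at least two in $F_1-F$, we get $E(F_1)\geq(1+4\nu)E(F)$. So if $D_1\geq0$ is defined by $E(F_1)=e^{-\kappa-D_1}\|F_1\|_{4/3}^4$, then
\begin{equation}\label{D1}
D_1+\nu\leq D+O(D^2).
\end{equation}

Apply Proposition \ref{prop:christ} to $F_1/\|F_1\|_{4/3}$. Taking the absolute value of an approximating Gaussian and normalizing it at most doubles the distance. As $\|F_1-F\|_{4/3}=\nu^{3/4}$, we obtain a normal density $\psi$ for which $\xi=\|F-\psi^{3/4}\|_{4/3}$ satisfies
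\begin{equation}\label{xi}
2c\xi^2\leq D_1+D^{3/2}\ll D
\end{equation}
with an absolute constant $c>0$. The function $\Gamma=\psi^{3/4}$ satisfies $\Gamma*\Gamma*\wt\Gamma=e^{-\kappa}\psi^{1/4}$, so \eqref{trilinear} gives $\|u-\psi^{1/4}\|_4\ll\xi+D$. Consequently
$$ \int_{\R\setminus J}\psi\leq\big(\nu^{1/4}+O(\xi+D)\big)^4\leq\nu+O\big(D^{3/4}(\xi+D)\big)\leq\nu+c\xi^2+O(D^{3/2}). $$
Add $c\xi^2$ to both sides, and use \eqref{xi} and \eqref{D1}.
\end{proof}

Let $F=F_0/\|F_0\|_{4/3}$, with $F_0$ as in Section \ref{sec:thm2}, and write $E(F)=e^{-\kappa-D}$. Then $P=F^{4/3}$ is a probability density on $J=[0,n]$. Let $h=-\int P\log P\leq\log n$ be its entropy. By Jensen's inequality,
$$ \|F\|_{q_n}^4=\Big(\int P^{1+\delta/t_n}\Big)^{t_n}\geq e^{-\delta h}. $$
Hence \eqref{step} and Lemma \ref{lem:flat} imply that
\begin{equation}\label{entropy}
\kappa+D\leq\delta h+O(1/n).
\end{equation}
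Since $D\geq0$, comparison with \eqref{eps} shows that
\begin{equation}\label{apriori}
D\ll\delta\log L,\qquad\log n-h\ll\log L.
\end{equation}

Take $\psi$ from Lemma \ref{lem:tail}, with mean $x_0$ and standard deviation $\sigma$. Put $R=n/(2\sigma)$ and $\xi=\|F-\psi^{3/4}\|_{4/3}$. Among intervals of length $n$, the one centered at $x_0$ has the largest $\psi$-mass. Thus
$$ m(R)\leq\int_{\R\setminus J}\psi=o(1), $$
so that $R\geq1$ and $x_0\in J$. By H\"older's inequality, $\|P-\psi\|_1\ll\xi=o(1)$. The interval $[x_0-\sigma,x_0+\sigma]$, of length $n/R$, therefore carries at least half the mass of $P$. This gives $h\leq\log n-\frac12\log R+\log2$. By \eqref{apriori} we get $R\leq L^{O(1)}$, and in particular $R\leq\log n$.

By the non-negativity of relative entropy, and since $|x-x_0|\leq2R\sigma$ on $J$,
$$ h\leq-\int P\log\psi=\log(\sigma\sqrt{2\pi})+\int_J\frac{(x-x_0)^2}{2\sigma^2}P(x)\dd x\leq\ell(R)+O(R^2\xi). $$
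Inserting this and Lemma \ref{lem:tail} into \eqref{entropy}, we arrive at
$$ \kappa+m(R)+c\xi^2\leq\delta\,\ell(R)+O\big(\delta R^2\xi+(\delta\log L)^{3/2}\big). $$
The term $O(\delta R^2\xi)$ is at most $c\xi^2+O(\delta^2R^4)$, and $\delta^2R^4\ll\delta^{3/2}$. Dividing by $\ell(R)\sim\log n$, we conclude that
$$ \Delta_n\leq\frac{\kappa+m(R)}{\ell(R)}\leq3-t_n+O\left(\frac{(\log L)^{3/2}}{(\log n)^{5/2}}\right), $$
which is the upper bound in Theorem \ref{thm3}.

\end{document}
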